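# LARGE DEVIATIONS FOR LOGARITHMIC OBSERVABLES OF HYPERBOLIC SYSTEMS

Claude

*Autonomous unpublished manuscript*

Let $T$ be a mixing expanding map or a mixing uniformly hyperbolic system, equipped with an equilibrium state. For a point $p$ we study the upper tail of

$$S_n(x):=\sum_{k=0}^{n-1}-\log d(T^kx,p),\qquad n\ge1 .$$

1. The speed of large deviations is determined for *every* $p$, and more generally for singularities along a set. It is the inverse function of a deterministic maximal sum.

2. Deviations are exponentially unlikely if and only if $\prod_{k=1}^n d(T^kp,p)$ decays at most exponentially. This holds outside a set of zero topological entropy. If the probabilities decay as $\exp(-n^{\gamma+o(1)})$, then $\gamma=1/2$ for periodic $p$ and $\gamma=1$ for every other $p$.

3. For full-branch interval maps, exact logarithmic asymptotics are obtained throughout the subexponential range.

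As an application we prove the condensation transition at scale $n^{2/3}$ predicted by Defaveri and Smith for the doubling, tent and logistic maps.

**1. Introduction.** Let $T$ preserve an ergodic probability measure $\mu$, and let $F$ be an observable with mean $\phi$ and ergodic sums $S_n$. This paper concerns the decay of

$$Q_n(s):=\mu\{S_n\ge n\phi+s\}.$$

If $T$ is uniformly hyperbolic, $\mu$ is the equilibrium state of a Hölder potential and $F$ is continuous, then $Q_n(\varepsilon n)$ decays exponentially for each $\varepsilon>0$ [11, 17]. The basic unbounded example, $F(x)=-\log d(x,p)$, is much less well understood, even for the doubling map.

Araújo [1] obtained exponential bounds under a hypothesis of exponentially slow recurrence to the singularity, which is in general hard to verify. Nicol and Török [14] showed for expanding interval maps that exponential decay fails when $p$ is periodic. For general $p$ they proved the bound $\exp(-cn^{\gamma})$ with $\gamma<1/5$, and Pontes [15] improved the exponent to $1/3$. Recently Nicol and Schindler [13] proved exponential decay for the doubling map when $p$ is preperiodic but not periodic. They also showed that $-\log Q_n(\varepsilon n)\asymp n^{1/(1+\alpha)}$ for $F=|\log d(x,p)|^\alpha$ at periodic points of Rychlik maps. These results identify the speed for countably many $p$ only.

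For $F(x)=-\log x$ over the doubling, tent and logistic maps, Defaveri and Smith [5] gave nonrigorous derivations of the constant in the exponent and of a phase transition for deviations of order $n^{2/3}$. Their formula has the form found by Nagaev [12] for independent variables with stretched exponential tails.

A related literature studies the pressure of the potential $\log|\sin\pi(x-p)|$ over the doubling map. Fan, Schmeling and Shen [7] connect its finiteness at negative parameters with the recurrence of $p$. Gohlke, Lamprinakis and Schmeling [9] show that it is infinite for a residual set of $p$ of Hausdorff dimension zero. Theorem 4.1(iii) below extends that description to all the hyperbolic systems considered here.

We determine the speed at every point, in any dimension. The following special case illustrates the results; its proof is in Section 4.4.

PROPOSITION 1.1. *Let $Tx=2x \bmod 1$, let $\mu$ be Lebesgue measure, and let $F(x)=-\log|x-p|$ with $p\in[0,1)$. Fix $\varepsilon>0$.*

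(i) *$Q_n(\varepsilon n)$ decays exponentially if and only if $\prod_{k=1}^n|T^kp-p|\ge e^{-Cn}$ for some $C$ and all $n$. This holds outside a set of Hausdorff dimension zero.*

(ii) *If the binary digits of $p$ form the Thue–Morse sequence, then $-\log Q_n(\varepsilon n)\asymp n/\log n$.*

(iii) *If $p$ has minimal period $q$, then $-\log Q_n(\varepsilon n)\sim\sqrt{2q\varepsilon n\log2}$. Moreover, with $\sigma^2>0$ the asymptotic variance,*

$$\lim_{n\to\infty}-n^{-1/3}\log Q_n(yn^{2/3})=\min_{0\le z\le y}\Big\{\sqrt{2qz\log 2}+\frac{(y-z)^2}{2\sigma^2}\Big\},\qquad y>0.$$

The method is to dominate the unbounded part of $S_n$ by a deterministic function of the lengths of certain clusters of close approaches to the singularity. These lengths have exponential tails, wherever the singularity lies.

Section 2 proves the general result on the speed, and Section 3 finds the constant in the exponent. Point singularities are treated in Section 4. Section 5 lists what remains open.

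**2. The speed of large deviations.** Let $(\Sigma,\tau)$ be a two-sided mixing subshift of finite type with more than one point, and let $\mathsf P$ be the Gibbs measure of a Hölder potential. Words are always admissible, and $[w]$ is the cylinder on the coordinates $[0,|w|)$. We write $S_nf=\sum_{i<n}f\circ\tau^i$. The letters $c,C$ denote positive constants whose values may change, and $\asymp$ means equality up to such factors.

Parts (i) and (ii) of the next result follow from [4], Theorem 1.4 and the proof of Proposition 1.14. For (iii) see [11, 17].

PROPOSITION 2.1. (i) *$e^{-C|w|}\le\mathsf P[w]\le Ce^{-c|w|}$ for every word $w$.*

(ii) *If $A$ depends on coordinates $<i$ and $B$ on coordinates $\ge i+g$, where $g\ge0$, then*
$$|\mathsf P(A\cap B)-\mathsf P(A)\mathsf P(B)|\le Ce^{-cg}\,\mathsf P(A)\mathsf P(B).$$

(iii) *For continuous $f$ and $\varepsilon>0$, the probability $\mathsf P\{|S_nf-n\mathsf Ef|\ge\varepsilon n\}$ decays exponentially.*

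Fix $g_0$ such that $Ce^{-cg_0}\le1/2$ in (ii). Any two words can then be joined by a word $v$ of length $g_0$ so that

$$\mathsf P[wvw']\ge c\,\mathsf P[w]\,\mathsf P[w'].\tag{1}$$

Suppose that $A$ depends on a union of at most $m$ finite intervals of coordinates, and $B$ on finitely many coordinates at distance greater than $g_0$ from that union. Then

$$\mathsf P(A\cap B)\le16^m\,\mathsf P(A)\mathsf P(B).\tag{2}$$

Indeed, it suffices to treat events that fix all the coordinates concerned. These coordinates form at most $2m+1$ groups, belonging alternately to $A$ and to $B$. Apply (ii) between consecutive groups in each of the three probabilities.

The observable is defined by a Hölder function $D:\Sigma\to[0,1]$ and an exponent $\alpha>0$:

$$\ell:=-\log D,\qquad F:=\ell^\alpha,\qquad\phi:=\mathsf EF,\qquad S_n:=S_nF .$$

We assume throughout that

$$D\text{ has a zero, and }\mathsf P\{D\le r\}\le Cr^\delta\text{ for some }\delta>0\text{ and all }r>0.\tag{S}$$

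For example, $D$ may be the distance to a set whose neighborhoods have polynomially small measure, or the modulus of an analytic function on a torus, read through a Markov coding.

Put $F_L:=(\ell\wedge L)^\alpha$. The *maximal sum* and its inverse are

$$M(L):=\max_{\omega\in\Sigma}S_LF_L(\omega),\qquad a(s):=\min\{L\ge1:M(L)\ge s\}.$$

Neither depends on $\mathsf P$. Lemma 2.4 shows that $n^{1/(1+\alpha)}\le a(n)\le Cn$.

THEOREM 2.2. *For each $\varepsilon>0$ there are constants $c,C$ such that, for all large $n$:*

(i) *$\mathsf P\{S_n\le n(\phi-\varepsilon)\}\le e^{-cn}$.*

(ii) *$Q_n(\varepsilon n)\le e^{-c\,a(n)}$.*

(iii) *$Q_n(\varepsilon n)\ge e^{-C\,a(n)}$, provided that $\alpha\ge1$ or $M(L)/L$ is unbounded.*

COROLLARY 2.3. *For $\alpha=1$ the following are equivalent:*

(a) *$Q_n(\varepsilon n)$ decays exponentially for every $\varepsilon>0$.*

(b) *It does so for some $\varepsilon>0$.*

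(c) *$M(L)/L$ is bounded.*

(d) *$\sup_\nu\int F\,d\nu<\infty$, the supremum being over invariant probability measures.*

(e) *There are a constant $b$ and a function $V\ge0$ with a finite exponential moment such that $V\circ\tau\le V-F+b$ a.s.*

Both are proved in Section 2.3.

2.1. *Maximal sums.* Choose an integer $\kappa\ge1$ such that, for each integer $r\ge1$, the values of $D$ at two sequences agreeing on $[-\kappa r,\kappa r]$ differ by at most $e^{-2r}$. The values of $\ell\wedge r$ then differ by at most $e^{-r}$. Let $f_r(\omega)$ be the infimum of $F_r$ over sequences agreeing with $\omega$ on that interval. Using (S),

$$0\le f_r\le F_r\le F,\qquad\|F_r-f_r\|_\infty+\|F-f_r\|_2\le Ce^{-cr}.\tag{3}$$

LEMMA 2.4. (i) *$M$ is nondecreasing, $L^\alpha\le M(L)\le L^{1+\alpha}$, and $M(kL)\le k^{1+\alpha}M(L)$ for integers $k\ge1$.*

(ii) *For each $L$ there is a word $w_L$ of length at most $CL$ such that $S_{|w_L|}F_L\ge M(L)/2$ on $[w_L]$.*

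(iii) *$M(L')/L'\ge cM(L)/L$ whenever $L'\ge L$.*

(iv) *For $s,t\ge1$ we have $M(a(s))\le Cs$ and $ct^{1/(1+\alpha)}a(s)\le a(ts)\le Ct\,a(s)$.*

PROOF. Part (i) holds because $D$ has a zero and $F_{kL}\le k^\alpha F_L$.

For (ii), take the coordinates on $[-\kappa L,L+\kappa L)$ of a maximizing sequence. By (3) the loss is at most $CLe^{-cL}$, which suffices for large $L$. The finitely many remaining $L$ are covered by continuity of $F_L$.

For (iii), concatenate copies of $w_L$ with connecting words. This gives $M(L')\ge\lfloor L'/(CL)\rfloor M(L)/2$. When $L'<CL$, use monotonicity instead.

Minimality of $a(s)$ and (i) give $M(a(s))\le2^{1+\alpha}s$. With $k=\lceil a(ts)/a(s)\rceil$ it follows that $ts\le M(ka(s))\le(2k)^{1+\alpha}s$, which is the lower bound in (iv). The upper bound follows from (iii). □

By (iii) there are just two cases. Either $M(L)\asymp L$ and $a(n)\asymp n$, or $M(L)/L\to\infty$ and $a(n)=o(n)$.

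2.2. *Clusters.* Fix integers $n$ and $K$. Call a time $i\in[0,n)$ *deep* if $r_i:=\lfloor\ell(\tau^i\omega)\rfloor\ge K$. Let $U$ be the union of the integer intervals $[i-\kappa r_i,i+\kappa r_i]$ over deep times. The maximal intervals of $U$ are the *clusters*. A deep time $i$ in a cluster $I$ satisfies $\ell(\tau^i\omega)\le|I|$, so

$$S_n\le S_nF_K+\sum_{\text{clusters }I}M(|I|)\qquad\text{a.s.}\tag{4}$$

LEMMA 2.5. *There are $\theta>0$ and $K_0$ with the following property. If $K\ge K_0$ and $0\le h(L)\le\theta L$ for all $L$, then*

$$\log\mathsf E\exp\Big(\sum_{\text{clusters }I}h(|I|)\Big)\le n\sum_{L\ge K}L\,h(L)\,e^{-\theta L}.$$

PROOF. For an interval $W=[i-\kappa r,i+\kappa r]$ with $r\ge K$, let $E_W$ be the event that $\omega$ agrees on $W$ with some $\omega'$ satisfying $\ell(\tau^i\omega')\ge r$. It depends only on the coordinates in $W$ and implies $D(\tau^i\omega)\le2e^{-r}$. Hence $\mathsf P(E_W)\le Ce^{-\delta|W|/(3\kappa)}$.

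Let $H_I$ be the event that $I$ contains disjoint intervals $W$ of this form, of total length at least $|I|/2$, for which all the $E_W$ occur. A minimal cover of an interval by intervals splits into two families, each pairwise disjoint. Thus $H_I$ occurs if $I$ is a cluster.

A disjoint family has at most $|I|/K$ members and is determined by its left and right endpoints. There are therefore at most $(eK)^{2|I|/K}$ families. Proposition 2.1(ii) with $g=0$ gives

$$\mathsf P(H_I)\le(CK^2)^{|I|/K}e^{-\delta|I|/(6\kappa)}.$$

Since $H_I$ depends only on the coordinates in $I$, the same proposition applies again. With $\theta=\delta/(14\kappa)$ and $K$ large, distinct intervals $I_1,\dots,I_m$ are all clusters with probability at most $\prod_je^{-2\theta|I_j|}$.

Now expand the product over clusters of $1+(e^{h(|I|)}-1)$ as a sum over subfamilies. Its expectation is at most

$$\prod_I\big(1+(e^{h(|I|)}-1)e^{-2\theta|I|}\big),$$

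where $I$ runs over all intervals of length at least $K$ that meet $[0,n)$. At most $nL$ of these have length $L$, and $e^{h(L)}-1\le h(L)e^{\theta L}$. □

The bound is proportional to $h$. This is what makes it useful at speeds smaller than $n$.

2.3. *Proof of Theorem* 2.2. For (i), use $F\ge F_K$ with $K$ large and apply Proposition 2.1(iii).

For (ii), write $a=a(n)$. By Lemma 2.4, $M(L)/L\le Cn/a$ for $L\le a$. Hence there is a constant $\theta_1>0$ such that

$$h(L):=\min\{\theta_1(a/n)M(L),\ \theta L\}$$

equals the first term for all $L\le a$. Suppose that $\sum_IM(|I|)\ge\varepsilon n/2$. Either the minimum is given by the first term for every cluster, or it is given by the second term for a cluster longer than $a$. In both cases

$$\sum_Ih(|I|)\ge\theta_2a,\qquad\theta_2:=\min\{\theta_1\varepsilon/2,\theta\}.$$

The bound in Lemma 2.5 is at most $\theta_1a\sum_{L\ge K}L^{2+\alpha}e^{-\theta L}$. Fix $K\ge K_0$, independently of $n$, so that this is at most $\theta_2a/2$. By (4) and Markov's inequality,

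$$Q_n(\varepsilon n)\le\mathsf P\{S_nF_K\ge n(\phi+\varepsilon/2)\}+e^{-\theta_2a/2}.$$

The first term decays exponentially and $a\le Cn$, which proves (ii).

For (iii), suppose first that $M(L)/L$ is unbounded, as is automatic when $\alpha>1$. Take $w=w_L$ with $L=a(4\varepsilon n)$. Then $|w|\le Ca(n)=o(n)$, and $S_{|w|}\ge2\varepsilon n$ on $[w]$. Fix $r$ with $\mathsf Ef_r>\phi-\varepsilon$. By the ergodic theorem the event

$$B=\Big\{\sum_{i=|w|+g_0+\kappa r}^{n-1}f_r\circ\tau^i\ge n(\phi-\varepsilon)\Big\}$$

has probability tending to one. Proposition 2.1 gives $Q_n(\varepsilon n)\ge\mathsf P([w]\cap B)\ge\frac14e^{-C|w|}$.

In the remaining case $\alpha=1$ and $a(n)\asymp n$. Let $r=\lceil(\phi+\varepsilon)n\rceil$. Agreement with a zero of $D$ on $[-\kappa r,\kappa r]$ forces $F\ge r$, and has probability at least $e^{-Cn}$. □

PROOF OF COROLLARY 2.3. The theorem gives the equivalence of (a), (b) and (c). Since $\int F_L\,d\nu\le M(L)/L$, condition (c) implies (d). The periodic orbit obtained by repeating $w_L$ and a connecting word has $F$-average at least $cM(L)/L$, so (d) implies (c).

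Under (e) we have $S_n\le V+bn$, which gives (b) for large $\varepsilon$. Conversely, suppose that $M(L)\le bL$. The variable $Z=\sup_{i\ge0}(\ell\circ\tau^i-i)$ has an exponential tail, and $S_n\le M(\lfloor n+Z\rfloor)\le b(n+Z)$. Hence $V:=\sup_{n\ge0}(S_n-bn)\le bZ$ satisfies (e). □

**3. Exact logarithmic asymptotics.** We now assume that a close approach to the singularity determines the relevant symbols, up to boundedly many choices:

(C) *For each integer $r\ge1$, the set $\{\ell\ge r\}$ is covered by at most $C$ cylinders $[v]$ with $1\le|v|\le Cr$, on each of which $\ell\ge r-C$.*

Enlarging $\kappa$, we may suppose that $|v|\le\kappa r$. Define the *gain* of a word and the least cost of a given gain by

$$G(w):=\inf_{[w]}S_{|w|},\qquad J(s):=\inf\{-\log\mathsf P[w]:G(w)\ge s\}.$$

The empty word is allowed, so $J(0)=0$. By (3) and Proposition 2.1(ii), the covariances of $F$ decay exponentially. Hence $\sigma^2:=\lim\operatorname{Var}(S_n)/n$ exists.

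THEOREM 3.1. *Suppose that* (C) *holds.*

(i) *Let $\sigma>0$. If $s_n/\sqrt n\to\infty$ and $b_n:=\min\{s_n^2/n,\,a(s_n)\}=o(n)$, then*

$$-\log Q_n(s_n)\sim I_n:=\inf_{0\le z\le s_n}\Big\{J(z)+\frac{(s_n-z)^2}{2\sigma^2n}\Big\}.$$

(ii) *If $M(L)/L$ is unbounded, then $\sigma>0$ and $-\log Q_n(\varepsilon n)\sim J(\varepsilon n)$ for every $\varepsilon>0$.*

3.1. *The two costs.*

LEMMA 3.2. *We have $c\,a(s)-C\le J(s)\le C\,a(s)$ for $s\ge1$. For $s,s'\ge0$ and $0<\eta\le1$,*

$$J(s+s')\le J(s)+J(s')+C,\qquad J((1+\eta)s)\le(1+C\eta^{1/(1+\alpha)})J(s)+C.\tag{5}$$

*If $M(L)/L$ is unbounded, then $\sigma>0$.*

PROOF. The word $w_{a(2s)}$ gives the upper bound on $J$. Now let $w$ have length $L$. For a large integer constant $C'$, condition (S) gives $\mathsf P\{\max_{i<L}\ell\circ\tau^i>C'L\}<\mathsf P[w]$. Therefore $G(w)\le M(C'L)$, and the lower bound follows from Proposition 2.1(i).

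The first inequality in (5) follows from (1) and $F\ge0$. The second follows by taking $s'=\eta s$ and applying Lemma 2.4(iv).

Suppose that $\sigma=0$. Then $S_n-n\phi$ is bounded in $L^2$, so $F-\phi=u\circ\tau-u$ for some $u\in L^2$. By mixing,

$$\sum_{i=-n}^{n-1}\mathsf E\big(F\circ\tau^i-\phi\mid[w]\big)\to0 .$$

If $i$ is at distance $j\ge1$ from $[0,|w|)$, the $i$th term is at least $-Ce^{-cj}$. For large $j$ this follows from $F\ge f_r$ with $r=\lfloor j/(2\kappa)\rfloor$, together with (3) and Proposition 2.1(ii). For bounded $j$ it follows from $F\ge0$. Thus $G(w)\le|w|\phi+C$ for every $w$. Taking $w=w_L$ gives $M(L)\le CL$. □

In the setting of Theorem 3.1(i) we have $b_n\to\infty$. Write

$$s=s_n,\quad b=b_n,\quad y_n=\sqrt{nb},\quad K=\lceil\log^2(n/b)\rceil,\quad Y=S_nf_K-n\phi .$$

For all fixed $c>0$ and $j$,

$$ne^{-cK}=o(b),\qquad K^jb=o(y_n).\tag{6}$$

LEMMA 3.3. *If $u_n/y_n\to v\ge0$, then $b^{-1}\log\mathsf P\{Y\ge u_n\}\to-v^2/(2\sigma^2)$.*

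PROOF. Put $\bar f=f_K-\mathsf Ef_K$. By (3) and (6), $Y=S_n\bar f+o(b)$. By the Gärtner–Ellis theorem [6], it suffices to show that

$$\log\mathsf Ee^{tS_n\bar f}=(\sigma^2x^2/2+o(1))\,b,\qquad t=x\sqrt{b/n},\quad x\in\mathbb R.\tag{7}$$

Divide $[0,n)$ alternately into long blocks of length $N=\lceil K^{2\alpha+3}\rceil$ and short blocks of length $(2\kappa+1)K$. On each block, $t$ times the sum of $\bar f$ is uniformly $o(1)$. In particular a final incomplete block may be ignored.

Sums over distinct blocks of the same kind depend on coordinates separated by gaps of at least $K$. By Proposition 2.1(ii), their joint exponential moment factorizes up to $(1+O(e^{-cK}))^n=e^{o(b)}$.

A long block has variance $\sim\sigma^2N$, since $N\|F-f_K\|_2\to0$. Thus (7) holds for the sum over long blocks. For the sum over short blocks, the logarithm of the exponential moment is $O(t^2(n/N)K^{2+2\alpha})+o(b)=o(b)$. Both statements hold for every real $x$. Hölder's inequality, applied in both directions with exponent tending to one, now gives (7). □

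3.2. *Proof of Theorem* 3.1. Taking $z=0$ or $z=s$, and distinguishing $z\ge s/2$ from $z<s/2$, shows that $I_n\asymp b$.

For the lower bound on $Q_n(s)$, choose $z$ attaining the infimum to within $1$. Choose $w$ with $G(w)\ge z$ and $-\log\mathsf P[w]\le J(z)+1$. Then $|w|=O(b)$ and $s-z=O(y_n)$. Deleting the first $|w|+g_0+\kappa K$ terms changes $Y$ by $o(y_n)$, by (6). Proposition 2.1(ii) and Lemma 3.3 give

$$Q_n(s)\ge\tfrac12\mathsf P[w]\,\mathsf P\{Y\ge s-z+o(y_n)\}\ge e^{-I_n-o(b)}.$$

For the upper bound, define deep times using the present $K$, and fix a large number $A$. Lemma 2.5 with $h(L)=\theta L$ gives

$$\mathsf P\{|U|>Ab\}\le e^{-\theta Ab+o(b)}.\tag{8}$$

Suppose that $|U|\le Ab$. For each deep time $i$ choose a cylinder $[v_i]\ni\tau^i\omega$ from the cover of $\{\ell\ge r_i\}$ in (C). By (S) and Proposition 2.1(i), $|v_i|\ge cr_i$. Let $U'=\bigcup_i[i,i+|v_i|)\subset U$, and call $\xi=(U',\omega|_{U'})$ the *pattern* of $\omega$.

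We first count patterns. A minimal subfamily covering $U'$ covers each point at most twice. Its depths $r_i$ therefore sum to at most $CAb$, and it has at most $m:=CAb/K$ members. The pattern is determined by the times of these members, the partial sums of their depths, and the choices of cylinders. The number of patterns is thus at most

$$(en/m)^{2m}C^m=e^{o(b)}.$$

Let $w_1,w_2,\dots$ be the words on the components of $U'$, and put $G(\xi)=\sum_jG(w_j)$. By Proposition 2.1(ii) and (5), the probability of seeing these words at these positions is at most $C^me^{-J(G(\xi))}$. Every sequence containing them satisfies $\ell\circ\tau^i\ge r_i-C$ at each deep time of $\omega$. Hence

$$\sum_{i\text{ deep}}F(\tau^i\omega)\le(1+\eta)G(\xi),\qquad\eta=O(1/K).$$

Obtain $Y_\xi\le Y$ by deleting the terms at distance at most $\kappa K+g_0$ from $U'$. Only $O(b)$ terms are deleted, so

$$S_n-n\phi\le Y_\xi+(1+\eta)G(\xi)+o(y_n),$$

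uniformly in $\xi$. Put $z=\min\{s,(1+\eta)G(\xi)\}$. If $z<s$, then (2) and (5) show that the contribution of $\xi$ to $Q_n(s)$ is at most

$$e^{-(1-o(1))J(z)+o(b)}\,\mathsf P\{Y\ge s-z-o(y_n)\}.$$

If $z=s$, the same bound holds without the last factor.

By Lemma 3.3 and monotonicity, that factor is at most $\exp(-\min\{(s-z)^2/(2\sigma^2n),Ab\}+o(b))$, uniformly in $z$. Sum over patterns, add (8), and take $A$ large. This proves (i).

In (ii), $\sigma>0$ by Lemma 3.2, and $b_n\asymp a(n)=o(n)$. A near-minimizer $z$ satisfies $\varepsilon n-z=O(y_n)=o(n)$. Hence $I_n\sim J(\varepsilon n)$ by (5). □

**4. Application to point singularities.** By a *hyperbolic system* $T:X\to X$ we mean one of the following:

- a mixing $C^1$ expanding map of a compact manifold;
- a $C^1$ diffeomorphism restricted to an infinite, mixing, locally maximal hyperbolic set.

The metric is scaled so that $\operatorname{diam}X\le1$, and $\mu$ is the equilibrium state of a Hölder potential. Fix $\lambda\ge1$ such that $e^\lambda$ is a Lipschitz constant for $T$, and for $T^{-1}$ in the invertible case. We use three standard facts [4, 10, 16], valid for some $\varepsilon_0>0$.

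(H1) There is a Hölder surjection $\pi:\Sigma\to X$ with $T\pi=\pi\tau$ and $\mu=\pi_*\mathsf P$, where $(\Sigma,\mathsf P)$ is as in Section 2.

(H2) If $d(T^ix,T^ix')\le\varepsilon_0$ for $0\le i\le m$ (for $|i|\le m$ in the invertible case), then $d(x,x')\le Ce^{-cm}$.

(H3) $\mu\{x':d(T^ix,T^ix')\le\varepsilon_0\text{ for }0\le i<m\}\le Ce^{-cm}$.

In Sections 4.1–4.3 we take $\alpha=1$ and $\ell(x)=-\log d(x,p)$. A ball of radius $r$ lies in a set of the form (H3) with $m\asymp\log(1/r)$, so (S) holds for every $p$. Define

$$\ell_k:=-\log d(T^kp,p),\qquad\rho(L):=1+\max_{1\le k\le L}\frac1k\sum_{j=1}^k(\ell_j\wedge L).$$

Let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $\log|\log Q_n(\varepsilon n)|/\log n$. By Theorem 2.2 they do not depend on $\varepsilon$.

THEOREM 4.1. *For every hyperbolic system and every $p\in X$:*

(i) *$M(L)\asymp L\rho(L)$. Consequently, for each $\varepsilon>0$,*
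$$-\log Q_n(\varepsilon n)\asymp\min\{L:L\rho(L)\ge n\}.$$

(ii) *$Q_n(\varepsilon n)$ decays exponentially if and only if*
$$\sup_{k\ge1}\frac1k\sum_{j=1}^k\ell_j<\infty.\tag{9}$$

(iii) *The set of $p$ for which* (9) *fails is residual. It has zero topological entropy in the sense of* [3], *and $\mu$-measure zero. For expanding maps it has Hausdorff dimension zero.*

(iv) *If $p$ is periodic, then $\gamma_-=\gamma_+=1/2$. Otherwise, with $\Delta:=\limsup_k\log(\ell_k\vee k)/\log k\in[1,\infty]$,*
$$\gamma_-=\frac1{2-1/\Delta},\qquad\gamma_+\ge\frac1{2-\gamma_-}.$$
*In particular $\gamma_+\ge2/3$, and $\gamma_-=\gamma_+$ only if both equal $1$.*

Condition (9) holds for every nonrecurrent point, so (ii) contains the exponential bound of [13].

4.1. *Binding periods.* We use the binding argument of Benedicks and Carleson [2]; see [7] for related estimates over the doubling map. Let $k(x)$ be the least $k\ge1$ with $\ell(x)\le\lambda k+\ell_k+1$, and put $k(x)=\infty$ if there is none. For $1\le j<k(x)$,

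$$d(T^jx,T^jp)\le e^{\lambda j-\ell(x)}<e^{-\ell_j-1},\qquad\text{and so}\qquad\ell(T^jx)\le\ell_j+1.\tag{10}$$

Thus, if $k=k(x)$ is finite and $1\le L\le\infty$,

$$\sum_{j=0}^{k-1}\ell(T^jx)\wedge L\le\sum_{j=1}^k\ell_j\wedge L+(\lambda+1)k.\tag{11}$$

PROOF OF THEOREM 4.1(i) AND (ii). Put $k'=k(x)\wedge L$. Then $S_{k'}F_L(x)\le Ck'\rho(L)$, by (11) if $k(x)\le L$ and by (10) otherwise. Cover $[0,L)$ by consecutive blocks of this kind. Their total length is at most $2L$, so $M(L)\le CL\rho(L)$.

For the converse fix $k\le L$, and put $R=\sum_{j=1}^k\ell_j\wedge L$. Let $u$ be the largest term of this sum, attained at $j=q$. If $u\le4\lambda k$, Lemma 2.4 gives

$$R\le M(\lceil4\lambda\rceil k)\le CM(k)\le CkM(L)/L .$$

Suppose that $u>4\lambda k$. For $i\ge0$ we have $d(T^{i+q}p,T^ip)\le e^{\lambda i-u}$. Summing a geometric series gives $d(T^{j+mq}p,T^jp)\le e^{-u/2}$ whenever $j+mq\le u/(2\lambda)$. For such indices with $1\le j\le k$,

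$$\ell_{j+mq}\ge\min\{\ell_j,u/2\}-1\ge\tfrac12(\ell_j\wedge L)-1 .$$

Choose a multiple $k''$ of $q$ in $[k,2k)$. At least $u/(8\lambda k)$ translates of $[1,k]$ by multiples of $k''$ lie in $[1,u/(2\lambda)]$, and they are disjoint. Therefore

$$M(\lceil u\rceil)\ge\frac{u}{8\lambda k}\Big(\frac R2-k\Big).$$

Since $\lceil u\rceil\le L$ and $M(L)\ge cL$, Lemma 2.4(iii) again gives $R/k\le CM(L)/L$.

This proves $M(L)\asymp L\rho(L)$, and the rest of (i) follows from Theorem 2.2 and Lemma 2.4(iv). Finally, $\rho$ is bounded exactly when (9) holds. □

4.2. *The exceptional set.* We show that if (9) fails, then long initial segments of the orbit consist mostly of copies of shorter initial segments.

PROOF OF THEOREM 4.1(iii). Write $R(k)=\sum_{j=1}^k\ell_j$. For each $A$ the set $\{p:\sup_kR(k)/k>A\}$ is open and contains all periodic points. Hence the exceptional set is residual.

Fix $\varepsilon_1\le\varepsilon_0/3$. Choose an integer $N\ge\log(1/\varepsilon_1)$ such that $Ce^{-cN}\le\varepsilon_1$ in (H2). Call $[t,t+k)$ a *copy* for $p$ if $t>N$ and

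$$d(T^{t+j}p,T^jp)\le\varepsilon_1,\qquad0\le j<k.$$

Its *core* is $[t+N,t+k-N)$. For $\eta\in(0,1)$, let $X_n(\eta)$ be the set of $p$ for which $[0,n)$ contains at most $\eta n$ disjoint copies whose cores cover all but $\eta n$ times.

*The set $X_n(\eta)$ is small.* Partition $X$ into finitely many sets of diameter at most $\varepsilon_1$. The *type* of $p$ records the copies and, for each $i<n$ outside their cores, the set containing $T^ip$. There are at most $(C/\eta^2)^{\eta n}$ types, with $C$ depending on $\varepsilon_1$.

If $p$ and $p'$ have the same type, then $d(T^ip,T^ip')\le\varepsilon_1$ for all $0\le i<n$. We prove this by induction on $i$; it is clear outside the cores. Suppose that $i=t+j$ lies in the core of $[t,t+k)$. For $|l|\le N$ we have $0\le j+l<k$ and $j+l<i$. The induction hypothesis and the copy property give $d(T^{i+l}p,T^{i+l}p')\le3\varepsilon_1$. Now (H2) completes the induction.

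*An exceptional $p$ lies in $X_n(\eta)$ for infinitely many $n$.* Suppose first that $\sup_t\ell_t/t=\infty$. Then $\ell_t/t\to\infty$ along a sequence $t\to\infty$. For large $t$ in this sequence, $[t,\lceil2t/\eta\rceil)$ is a copy, and the claim follows.

Otherwise $\ell_t\le C_pt$ for all $t$. There are arbitrarily large $n$ for which $A:=R(n)/n=\max_{k\le n}R(k)/k$, and $A\to\infty$ along them. Divide $[1,n]$ into consecutive blocks $[t,t+k(T^tp))$, the last of which may be incomplete. Fix an integer $K>6N/\eta$, and let $n_0$ be the total length of the complete blocks of length at most $K$.

Apply (11) to the complete blocks and (10) to the last one. This gives

$$An=R(n)\le A(n-n_0)+\big(R(K)+\lambda+1+C_p\big)n .$$

Hence $n_0=o(n)$ along the chosen sequence.

Discard the blocks starting at times $t\le N$, whose total length is bounded, and all blocks of length at most $K$. For each remaining block, $\ell_t>\lambda(k(T^tp)-1)$. By (10), removing its last $N$ times leaves a copy. There are at most $n/K$ such copies, and their cores miss at most $n_0+3Nn/K+O(1)$ times. Thus $p\in X_{n+1}(\eta)$ for all large $n$ in the sequence.

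The exceptional set is therefore contained in $\limsup_nX_n(\eta)$ for every $\eta$. Since $\eta\log(C/\eta^2)\to0$ as $\eta\to0$, its entropy is zero. It is $\mu$-null by (H3) and the Borel–Cantelli lemma. In the expanding case the points of one type form a set of diameter at most $Ce^{-cn}$, by (H2), so the Hausdorff dimension is zero. □

4.3. *Decay exponents.* Put $\rho_0(L):=1\vee\sup_{k\ge1}(\ell_k\wedge L)/k$.

LEMMA 4.2. *We have $cL\rho_0(L)\le M(L)\le CL\rho_0(L)\log(2L)$.*

PROOF. The first bound holds because $\rho_0\le\rho$. For the second, suppose that $\ell(x)$ and $\ell(T^kx)$ are both at least $u$, where $u\le L$ and $k\ge1$. Then $\ell_k\wedge L\ge u-\lambda k-1$, so $u\le k(\rho_0(L)+\lambda+1)$. An orbit segment of length $L$ therefore has at most $1+CL\rho_0(L)/u$ times at which $\ell\ge u$. Sum over $u=1,\dots,L$. □

The next lemma is a metric analogue of the periodicity theorem of Fine and Wilf [8].

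LEMMA 4.3. *Let $p$ be nonperiodic. If $\ell_k$ is sufficiently large and $k,k'\le\ell_k/(4\lambda)$, then $\ell_{k'}\le C\ell_k$.*

PROOF. Assume that $\ell_{k'}\ge\ell_k$, and put $m=\lfloor\ell_{k'}/(4\lambda)\rfloor$. For $i$ in the range specified in (H2), let $i_0\in[0,k')$ be its residue modulo $k'$. Moving in steps of length $k'$ gives, for $l\in\{0,k\}$,

$$d(T^{i+l}p,T^{i_0+l}p)\le(m+1)e^{\lambda(m+k+k')-\ell_{k'}}\le(m+1)e^{-\ell_{k'}/4}.$$

Also $d(T^{i_0+k}p,T^{i_0}p)\le e^{-3\ell_k/4}$. Hence $d(T^{i+k}p,T^ip)\le\varepsilon_0$ when $\ell_k$ is large. By (H2), $e^{-\ell_k}\le Ce^{-cm}$. □

PROOF OF THEOREM 4.1(iv). Let $e_-$ and $e_+$ be the lower and upper limits of $\log\rho_0(L)/\log L$. Lemma 2.4 gives $M(a(n))\asymp n$ and $a(M(L))\asymp L$. Hence, by Theorem 2.2 and Lemma 4.2,

$$\gamma_-=1/(1+e_+),\qquad\gamma_+=1/(1+e_-).$$

For periodic $p$ we have $\rho_0(L)\asymp L$, so both equal $1/2$.

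Let $p$ be nonperiodic. When $\ell_k>k$,

$$\frac{\log((\ell_k\wedge L)/k)}{\log L}\le1-\frac{\log k}{\log\ell_k},$$

and the difference tends to zero as $k\to\infty$ if $L=\lceil\ell_k\rceil$. No fixed $k$ affects $e_+$. Thus $e_+=1-1/\Delta$, which is the formula for $\gamma_-$.

The remaining inequality is equivalent to $e_-\le e_+/(1+e_+)$. This is trivial if $\ell_k/k$ is bounded. Otherwise choose $k\to\infty$ with $A:=\ell_k/k=\max_{j\le k}\ell_j/j\to\infty$, and put $L=\lceil A\ell_k\rceil$. Then $(\ell_j\wedge L)/j\le CA$ for every $j$:

- for $j\le k$, by the choice of $k$;
- for $k<j\le\ell_k/(4\lambda)$, by Lemma 4.3;
- for larger $j$, because $L/j\le CA$.

So $\rho_0(L)\le CA$. On the other hand $A\le\rho_0(\lceil\ell_k\rceil)\le\ell_k^{e_++o(1)}$. Therefore

$$e_-\le\liminf\frac{\log A}{\log A+\log\ell_k}\le\frac{e_+}{1+e_+}.\qquad\square$$

4.4. *Interval maps and condensation.* Let $T:[0,1]\to[0,1]$ have finitely many branches, each extending to a $C^2$ diffeomorphism of a closed interval onto $[0,1]$ with $|T'|>1$. Its absolutely continuous invariant measure is the image of a Gibbs measure on a full shift. By bounded distortion, the interval $\mathcal I_w$ coded by $w$ satisfies

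$$\mathsf P[w]\asymp|\mathcal I_w|\asymp|(T^{|w|})'(x)|^{-1},\qquad x\in\mathcal I_w.\tag{12}$$

Let $D:[0,1]\to[0,1]$ be Hölder with $D(x)\asymp|x-p|^\beta$ for some $\beta>0$, and let $F=(-\log D)^\alpha$. We call $p$ periodic if it has a periodic code.

THEOREM 4.4. *Conditions* (S) *and* (C) *hold for every $p$, so Theorem 3.1 applies. Suppose that $p$ has minimal period $q$, and put*

$$\Theta:=(1+\alpha)\beta^{-\alpha}\log|(T^q)'(p)|.$$

*Then $\sigma>0$ and $-\log Q_n(\varepsilon n)\sim(\Theta\varepsilon n)^{1/(1+\alpha)}$. For every $y>0$,*

$$\lim_{n\to\infty}\frac{-\log Q_n\big(y\,n^{(1+\alpha)/(1+2\alpha)}\big)}{n^{1/(1+2\alpha)}}=\min_{0\le z\le y}\Big\{(\Theta z)^{1/(1+\alpha)}+\frac{(y-z)^2}{2\sigma^2}\Big\}.\tag{13}$$

PROOF. Condition (S) holds because the density is bounded. The maximal intervals $\mathcal I_v$ of length at most $e^{-r/\beta}$ have length at least $ce^{-r/\beta}$. Only boundedly many meet $\{\ell\ge r\}$, and $\ell\ge r-C$ on each of them. This is (C).

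Now let $p$ be periodic. It suffices to prove that

$$J(s)\sim(\Theta s)^{1/(1+\alpha)}.\tag{14}$$

Indeed, $a(n)=o(n)$ then follows from Lemma 3.2, and Theorem 3.1 gives all the assertions.

Let $\zeta$ be the code of $p$, and put $\chi=q^{-1}\log|(T^q)'(p)|$. Let $N(\omega)$ be the number of symbols, starting from coordinate zero, on which $\omega$ agrees with $\zeta$. The orbit of $p$ either lies in $\{0,1\}$ or stays a positive distance from that set. In the second case, bounded distortion keeps $p$ a fixed proportion away from the endpoints of each of its cylinder intervals. In both cases (12) gives

$$\ell=\beta\chi N+O(1).$$

Put $\Gamma=(\beta\chi)^\alpha/((1+\alpha)q)$. The prefix of $\zeta$ of length $L$ has cost $\chi L+O(1)$, and its gain is at least

$$\sum_{j\ge0}\big(\beta\chi(L-jq)-C\big)_+^\alpha\sim\Gamma L^{1+\alpha}.$$

Since $\chi^{1+\alpha}/\Gamma=\Theta$, this gives the upper bound in (14).

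Conversely, let $w$ be any word, and put $H=-\log\mathsf P[w]$. Continue $w$ by a fixed periodic sequence that is not a shift of $\zeta$. Fix $\eta>0$ and a large integer $K$. A *run* is a maximal interval of nonnegative coordinates, of length at least $K$, on which the resulting sequence agrees with a shift of $\zeta$. Let $L_1,L_2,\dots$ be the lengths of the runs.

Distinct runs overlap in fewer than $q$ places, and all end before $|w|+C$. Removing boundedly many symbols from each makes them disjoint subintervals of $[0,|w|)$. Since $|T'|>1$, (12) gives $\sum_j(\chi L_j-C)\le H+C$. For large $K$ it follows that $\sum_jL_j\le(1+\eta)(H+C)/\chi$.

A time at which $N<K$ contributes at most a constant $C_K$ to the ergodic sum. Every other time belongs to a run and is in phase with $\zeta$ there. Such times are $q$ apart within the run, so the $j$th run contributes at most $(1+\eta)\Gamma L_j^{1+\alpha}$. Consequently

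$$G(w)\le C_K|w|+(1+\eta)\Gamma\Big(\sum_jL_j\Big)^{1+\alpha}\le C_K|w|+(1+\eta)^{2+\alpha}\Theta^{-1}(H+C)^{1+\alpha}.$$

Since $|w|\le C(H+1)$ and $\eta$ is arbitrary, (14) follows. □

For $F(x)=-\log x$ over the doubling or tent map, $\Theta=2\log2$. The substitution $x=\sin^2(\pi x'/2)$ turns the logistic map $4x(1-x)$ into the tent map with $\beta=2$, so there $\Theta=\log2$. In these three cases (13) is the large deviation function proposed in [5], stated for tail probabilities. The minimum is attained at $z=0$ for small $y$ and at a positive $z$ for large $y$. This is the condensation transition.

PROOF OF PROPOSITION 1.1. Part (iii) is Theorem 4.4 with $\alpha=\beta=1$, and it settles (i) when $p=0$. For $p\in(0,1)$ the distance $|x-p|$ is comparable to the distance on the circle. The two maximal sums therefore differ by $O(L)$, and (i) follows from Theorems 2.2 and 4.1.

The Thue–Morse sequence is cube-free. Thus its $k$th shift agrees with it on fewer than $2k$ initial digits, and it contains neither $000$ nor $111$. Hence $\ell_k\le Ck$, and Lemma 4.2 gives $M(L)\le CL\log(2L)$.

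Its prefix of length $2^m$ occurs in every aligned block of length $2^{m+1}$. So at least $L2^{-m-1}-2$ indices $j\in[1,L]$ satisfy $\ell_j\ge2^m\log2$. Summing over $2^m\le L/8$ gives $M(L)\ge cL\log L$. Thus $a(n)\asymp n/\log n$, which proves (ii). □

**5. Conclusions.** For logarithmic observables of uniformly hyperbolic systems, the speed of upper large deviations is given by a deterministic extremal problem and is the same for all Hölder equilibrium states. For a point singularity it can be read from the orbit of that point.

Two questions are not addressed here. When the speed is linear we prove bounds of matching order, but not the existence of a rate function. The proofs also use Gibbs measures on a subshift of finite type, so they do not cover non-Markov piecewise expanding maps or systems modeled by Young towers.
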